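# Transverse asymptotic stability of line solitary waves for the ionic Euler–Poisson system without localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that small line solitary waves of the three-dimensional ionic Euler–Poisson system are asymptotically stable under irrotational perturbations that are only assumed small in $H^{12}$. The solution is global, stays close to a modulated wave, and its radiation scatters. The result holds at any amplitude for which the wave is spectrally stable. The crest moves by at most $\sqrt{\log t}$ times the size of the perturbation, and this bound is optimal.

## 1. Introduction

Warm ions in a plasma with Maxwell–Boltzmann electrons obey
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u+\nabla h(\rho)+\nabla\phi=0,\qquad \Delta\phi=e^\phi-\rho. \tag{1.1}
$$
Here $\mathrm x=(x,y)\in\mathbb R\times\mathbb R^2$, the potential $\phi$ is bounded, $h'(\rho)=P'(\rho)/\rho$, $h(1)=0$, and the pressure $P$ is smooth with $P'>0$. Put $K=P'(1)$, $V=\sqrt{1+K}$ and $I=(1-\Delta)^{-1}$. The linearized operator at $(\rho,u)=(1,0)$ and its dispersion relation are
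$$
\mathcal L(n,v)=-\big(\operatorname{div}v,\nabla(K+I)n\big),\qquad \omega(\xi)=|\xi|\sigma(|\xi|),\qquad \sigma(r)=\Big(K+\frac1{1+r^2}\Big)^{1/2}.
$$

Guo and Pausader [GP] proved that the constant state is stable under small localized irrotational perturbations. In one dimension, small solitary waves are linearly stable [HS, BK2]. Recent work in that setting gives linear decay with polynomial weights [MYZ], and asymptotic stability conditional on the solution staying close to the wave [BCM]. For the semilinear KP-II and Benney–Luke equations, transverse stability is due to Mizumachi [M1, M2] and Mizumachi–Shimabukuro [MS].

The closest work is that of Rousset and Sun [RS, Theorem 1.2], which to our knowledge is the only nonlinear transverse stability theorem for (1.1). They treat small waves and obtain pointwise decay rates when the perturbation $W_0$ is small in the norm
$$
\|\langle y\rangle e^{ax}W_0\|_{H^{12}}+\|e^{ax}W_0\|_{L^1_yL^2_x}+\|W_0\|_{\dot H^{-1}}+\|W_0\|_{W^{29/4,1}}+\|W_0\|_{H^{12}}. \tag{1.2}
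$$
They leave open whether the exponential weight can be made algebraic. We show that stability holds with only the last term of (1.2).

### 1.1. Existence of line solitary waves

By a *solitary wave* of speed $c_0>V$ we mean a family of nontrivial even profiles, smooth in $(c,z)$ for $c$ near $c_0$, solving
$$
(1+n_c)u_c=cn_c,\qquad -cu_c+\tfrac12u_c^2+h(1+n_c)+\phi_c=0,\qquad \phi_c''=e^{\phi_c}-1-n_c. \tag{1.3}
$$
Write $\rho_c=1+n_c$, and use the subscript $*$ for $c=c_0$. We require that the profiles and all their derivatives in $(c,z)$ be $O(e^{-\kappa|z|})$ for some $\kappa>0$, and that
$$
\rho_*>0,\qquad c_0-u_*>\sqrt{P'(\rho_*)},\qquad \inf e^{\phi_*}>\kappa^2. \tag{1.4}
$$
We set $\Psi_*=(\rho_*,u_*e_1)$, $\psi_c(z)=-\int_z^\infty u_c$ and $Q_c=(n_c,\psi_c)$.

The *small waves* are those of speed $c_0=V+\epsilon^2$ described in [BK1] and [RS, Theorem 1.1], where the KdV coefficient $V+P''(1)/(2V)$ is understood to be nonzero. They have size $O(\epsilon^2)$. Their profile is a homoclinic orbit of a saddle with exponent $(1-(c^2-K)^{-1})^{1/2}>\epsilon$. By the stable manifold theorem they meet the above requirements with $\kappa=\epsilon$.

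### 1.2. Main results

Write $\Psi=(\rho,u)$. Given functions $\gamma(t,y)$ and $c(t,y)=c_0+\tilde c(t,y)$, define
$$
z=x-c_0t-\gamma,\qquad \Psi_s=\big(\rho_c(z),u_c(z)\nabla z\big),\qquad W=(n,v)=\Psi-\Psi_s,
$$
$$
\mathfrak m=(\gamma_t-\tilde c,\ c_t,\ \nabla c,\ \nabla^2\gamma).
$$

**Theorem 1.1.** *Consider a small wave with $\epsilon$ sufficiently small or, more generally, any solitary wave that is spectrally stable in the sense of Section 1.3. There is $\delta_0>0$, depending on the wave, with the following property. Suppose that*
$$
\Psi(0)=\Psi_*(x-\gamma_0(y))+W_0,\qquad \operatorname{curl}u(0)=0,\qquad \|W_0\|_{H^{12}}+\|\nabla\gamma_0\|_{H^{12}}\le\delta\le\delta_0.
$$
*Then (1.1) has a unique global solution with $\Psi-\Psi_*(x-c_0t-\gamma_0)\in C([0,\infty);H^{12})$, and there are $\gamma,c$ such that:*

1. *For all $t\ge0$,*
$$
\|W(t)\|_{H^{12}}+\|\Psi(t)-\Psi_*(z)\|_{H^{12}}+\|(\tilde c,\nabla\gamma)(t)\|_{H^{12}}\lesssim\delta.
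$$
2. *The radiation and the modulation satisfy*
$$
\int_0^\infty\Big(\|W\|_{W^{6,\infty}}^2+\|\langle z\rangle^{-3/4}W\|_{H^{12}}^2+\|\mathfrak m\|_{H^{12}}^2\Big)dt\lesssim\delta^2.
$$
3. *As $t\to\infty$, $\|W\|_{W^{6,\infty}}+\|(\tilde c,\nabla\gamma)\|_{H^{12}}\to0$. There is an irrotational $W_+\in H^{12}$ with*
$$
\|\Psi(t)-\Psi_*(z)-e^{t\mathcal L}W_+\|_{H^s}\to0\qquad\text{for every }s<12.
$$
4. $\|\gamma(t)-\gamma_0\|_{L^\infty}\lesssim\delta\sqrt{\log(2+t)}$.

The case $\gamma_0=0$ contains all the data treated in [RS]. The uniform $L^2$ bound and the scattering statement are new for those data too, since the $L^2$ bound in [RS] grows logarithmically. We do not recover their pointwise rates. No uniform rate exists in our class (Remark 7.1).

The next result shows that the dependence of the phase on $y$ cannot be removed.

**Theorem 1.2.** *For the same waves there are $c_1,\delta_1,T_0>0$ such that, for all $0<\delta\le\delta_1$ and $T\ge T_0$, some data as above with $\gamma_0=0$ give*
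$$
\gamma(T,0)\ge c_1\delta\sqrt{\log T}.
$$
*In particular, there are arbitrarily small $H^{12}$ perturbations of the flat wave for which, at some time $T$,*
$$
\inf_{x_0\in\mathbb R}\|\rho(T)-\rho_*(\cdot-x_0)\|_{L^\infty(\mathbb R^3)}\ge\tfrac12\|n_*\|_{L^\infty}.
$$

The exponent $12$ is that of [RS] and is not claimed to be optimal. The proof uses irrotationality and time-integrable dispersion, so it covers neither vorticity nor dimension two.

### 1.3. Transverse spectral stability

In the moving frame, and in terms of density and velocity potential, the linearized operator is
$$
L(n,\psi)=\Big(\partial_z\big((c_0-u_*)n\big)-\operatorname{div}(\rho_*\nabla\psi),\ (c_0-u_*)\partial_z\psi-h'(\rho_*)n-J_*n\Big),
$$
where $J_*=(e^{\phi_*}-\Delta)^{-1}$. Replacing $-\Delta_y$ by $\eta^2$ gives an operator $L(\eta)$ on $L^2_a(\mathbb R)\times H^1_a(\mathbb R)$. The subscript $a$ denotes the weight $e^{az}$. The wave is *spectrally stable* if, for some $0<a\le\kappa/2$:

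- **(S1)** For $\eta>0$, $L(\eta)$ has no spectrum in $\{\operatorname{Re}\lambda\ge0\}$. The only spectrum of $L(0)$ there is $0$, an isolated eigenvalue of algebraic multiplicity two.
- **(S2)** The two eigenvalues issued from $0$ are $\pm ib_1\eta-b_2\eta^2+O(\eta^3)$, with $b_1,b_2>0$.

**Theorem 1.3** ([RS, Theorems 1.3 and 2.1, Lemma A.1]). *Consider a small wave with $\epsilon$ sufficiently small, and let $a=\epsilon/4$. There is $\eta_1>0$ such that, for $0\le\eta\le\eta_1$, $L(\eta)$ has a spectral projection of rank two depending continuously on $\eta$. Its eigenvalues are as in (S2), and have negative real part for $\eta>0$. On the complement of these modes, $e^{tL}$ decays exponentially in $L^2_a(\mathbb R^3)\times H^1_a(\mathbb R^3)$.*

Thus small waves are spectrally stable. We use none of the nonlinear estimates of [RS].

### 1.4. Main difficulties and outline of the proof

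- **Incoming radiation.** We use Mizumachi's splitting [M2, MS]. We subtract the solution issued from $W_0$ near the constant state, and the remainder then lies in an exponentially weighted space as in [PW]. A correction of the speed, also modelled on [M2], makes the forcing of the modulation equations compatible with a parabolic energy estimate.
- **Absence of decay rates.** We replace rates by an $L^2_tL^{12}$ estimate. The wave emits radiation through a source that is only $L^2$ in time and lives near an unknown curved surface. Since the wave is supersonic, its Duhamel integral is essentially a free wave cut off behind that surface. A related decomposition for hyperplanes appears in [BIKT].
- **Quadratic terms.** The normal form of [GP] is singular at low frequency, and no negative Sobolev norm is available. We use instead the spaces $U^2,V^2$ of Koch and Tataru, in the form given in [HHK].
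- **Highest derivatives.** We combine a monotone weight, in the spirit of [MM], with a normal form [Sh] for the cubic terms in the energy. Energy corrections have been combined with space-time estimates for non-localized data in [Z, IT, IPT].

Section 2 contains the linear estimates near the wave. Sections 3 and 4 treat the modulation and the weighted remainder. Sections 5 and 6 treat the radiation, and Section 7 concludes. Estimates for the free flow are in the appendix.

**Notations.** Time norms are over $[0,T]$ unless stated otherwise, and constants do not depend on $T$. The variable $\zeta$ is dual to $y$, and $\eta=|\zeta|$. We set
$$
\varsigma=\langle z\rangle^{-3/4},\qquad X^m=H^m_a\times H^{m+1}_a.
$$
Since $a\|\psi\|_{L^2_a}\le\|\partial_z\psi\|_{L^2_a}$, the $X^m$ norm is equivalent to $\|(n,\nabla\psi)\|_{H^m_a}$.

Dyadic frequencies are $\lambda,\mu,\nu\in2^{\mathbb Z}$. We write $f_\lambda=P_\lambda f$ for Littlewood–Paley pieces and $\lambda_-=\min(\lambda,1)$. A multiplier $q(D)$ is *adapted to $\lambda$* if $q(\lambda\cdot)$ stays in a bounded subset of $C_c^\infty(\mathbb R^3\setminus0)$.

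If $\inf g>\kappa^2$, the maximum principle bounds the kernel of $(g-\Delta)^{-1}$ by that of $(\inf g-\Delta)^{-1}$. Hence $(g-\Delta)^{-1}$ is bounded on all the weighted Lebesgue spaces used below. It gains two derivatives in the corresponding Sobolev spaces, because it equals $I+I(1-g)(g-\Delta)^{-1}$.

## 2. Spectral preliminaries

### 2.1. A weighted energy inequality

For $Y=(Y_0,Y')\in\mathbb R\times\mathbb R^3$, put
$$
A(\Psi)\cdot\nabla Y=\big(u\cdot\nabla Y_0+\rho\operatorname{div}Y',\ u\cdot\nabla Y'+h'(\rho)\nabla Y_0\big).
$$
Let $S=\operatorname{diag}(h'(\rho),\rho,\rho,\rho)$ and $e(Y)=\frac12SY\cdot Y$. If $\Psi$ solves (1.1) and $\partial_tY+A(\Psi)\cdot\nabla Y=f$, then
$$
\partial_te+\operatorname{div}\big(ue+P'(\rho)Y_0Y'\big)=\mathfrak q+Sf\cdot Y.
$$
Here $\mathfrak q$ is linear in $\nabla\Psi$ and quadratic in $Y$, with coefficients smooth in $\Psi$.

We have $|P'Y_0Y'|\le\sqrt{P'}\,e$. So if $\nabla_{t,y}\gamma$ and $\Psi-\Psi_*(z)$ are small, (1.4) gives $\theta_0>0$ such that, for every positive increasing weight $w(z)$,
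$$
\frac d{dt}\int we+\theta_0\int w'e\le\int w(\mathfrak q+Sf\cdot Y). \tag{2.1}
$$
We shall use $w_M(z)=\exp\big(M\int_{-\infty}^z\langle s\rangle^{-3/2}ds\big)$. This weight is bounded above and below, and $w_M'=M\varsigma^2w_M$.

The next lemma is a version of the damping estimates of [MZ, RS] that does not need the wave to be small.

**Lemma 2.1.** *Let $\nabla_{t,y}\gamma$ and $\Psi-\Psi_*(z)$ be $O(\delta')$ in $W^{2,\infty}$, with $\delta'$ small. Suppose $f=BY+g$, where $|\partial^\beta B|\lesssim e^{-\kappa|z|}+\delta'$ for $|\beta|\le2$. For $m\le2$ there is $E_m\simeq\|Y\|_{H^m_a}^2$ such that*
$$
E_m'+a\theta_0E_m\lesssim\|g\|_{H^m_a}^2.
$$

*Proof.* Sum (2.1) for $\partial^\beta Y$, $|\beta|\le m$, with $w=e^{2az}w_M$. Then $w'=(2a+M\varsigma^2)w$. The terms on the right not involving $g$ are at most
$$
C\int w(e^{-\kappa|z|}+\delta')\sum_{|\beta|\le m}|\partial^\beta Y|^2,
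$$
with $C$ independent of $M$. They are absorbed when $M$ is large and $\delta'$ is small. ∎

### 2.2. The resonant modes

Differentiating (1.3) gives $L(0)Q_*'=0$ and $L(0)\partial_cQ_*=-Q_*'$. It also shows that the functional
$$
\ell(n,\psi)=\int(u_*n+n_*\partial_z\psi)\,dz
$$
satisfies $\ell L(0)=0$ and $\ell(Q_*')=0$.

The difference $L(\eta)-L(0)$ is bounded and analytic in $\eta^2$. For $\eta\le\eta_0$, with $\eta_0$ small, let $\mathbb P(\eta)$ be the Riesz projection of the two small eigenvalues. Define $\Lambda(\eta)=(\Lambda_1,\Lambda_2)$ by
$$
\mathbb P(\eta)U=\mathbb P(\eta)\big(-(\Lambda_1U)Q_*'+(\Lambda_2U)\partial_cQ_*\big).
$$
Then $\Lambda L(\eta)=\mathsf A(\eta)\Lambda$ for a $2\times2$ matrix $\mathsf A$, and both $\Lambda$ and $\mathsf A$ are real and analytic in $\eta^2$. Since $0\ne\ell=\ell\mathbb P(0)$, the number $\ell_*=\ell(\partial_cQ_*)$ is nonzero, and
$$
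\Lambda_2(\eta)=\ell/\ell_*+O(\eta^2),\qquad \mathsf A(\eta)=\begin{pmatrix}0&1\\0&0\end{pmatrix}+O(\eta^2). \tag{2.2}
$$
Conjugate $\mathsf A$ by $\operatorname{diag}(b_1\eta,1)$, and compute its trace and determinant from (S2). The resulting matrix is
$$
\mathsf B(\eta)=\begin{pmatrix}a_1\eta^2&b_1\eta\\-b_1\eta&a_2\eta^2\end{pmatrix}+O(\eta^3),\qquad a_1+a_2=-2b_2. \tag{2.3}
$$

**Lemma 2.2.** *If $\eta_0$ is small, then $|e^{t\mathsf B}|\lesssim e^{-b_2\eta^2t/2}$. If $\partial_tq=\mathsf Bq+\eta\hat g_1+\hat g_2$ on $|\zeta|\le\eta_0$, then*
$$
\|q\|_{L^\infty L^2}+\|\eta q\|_{L^2L^2}\lesssim\|q(0)\|_2+\|g_1\|_{L^2_{t,y}}+\|g_2\|_{L^{4/3}_{t,y}}.
$$

*Proof.* Along the homogeneous flow, the derivative of $|q|^2+b_1^{-1}(a_1-a_2)\eta\operatorname{Re}(q_1\bar q_2)$ is $(-2b_2\eta^2+O(\eta^3))|q|^2$. This gives the first claim. For the second, integrate in $\zeta$ and $t$. Estimate the term with $g_1$ by Cauchy–Schwarz. For the term with $g_2$, use Plancherel, Hölder and
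$$
\|f\|_{L^4_{t,y}}^2\lesssim\|f\|_{L^\infty L^2}\|\nabla_yf\|_{L^2L^2}. \tag{2.4}
$$
∎

### 2.3. The complementary modes

**Lemma 2.3.** *If $\partial_tU-LU=F$, $U(0)=0$, and $\Lambda\hat U=0$ for $|\zeta|\le\eta_0$, then $\|U\|_{L^2X^1}\lesssim\|F\|_{L^2X^1}$.*

*Proof.* By the Laplace transform and the Paley–Wiener theorem, it suffices to bound $(\lambda-L(\eta))^{-1}$ in the fibre norm of $X^1$, uniformly for $\operatorname{Re}\lambda\ge0$ and $\eta\ge0$. For $\eta\le\eta_0$ the resolvent is restricted to $\ker\mathbb P(\eta)$.

For bounded $(\lambda,\eta)$ the bound follows from (S1) and compactness. In general, let $(\lambda-L(\eta))U=F$ with $U=(n,\psi)$. Apply the proof of Lemma 2.1 to $Y=e^{\lambda t+iy\cdot\zeta}(n,\partial_z\psi,i\zeta\psi)$, integrating only in $z$ and putting $\nabla J_*n$ in the source. This gives
$$
\|U\|_{X^1}\lesssim\|F\|_{X^1}+\|U\|_{X^0}.
$$
The equation also gives $(|\lambda|+\eta)\|U\|_{X^0}\lesssim\|U\|_{X^1}+\|F\|_{X^0}$. So the term $\|U\|_{X^0}$ is absorbed when $|\lambda|+\eta$ is large. ∎

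## 3. Decomposition of the solution and modulation equations

Remove from $\gamma_0$ its frequencies above $\eta_0$, and replace $u_*e_1$ by $u_*\nabla(x-\gamma_0)$ in the initial wave. This changes $W_0$ by $O(\delta)$ in $H^{12}$ and makes it irrotational. We keep the names $\gamma_0$ and $W_0$.

### 3.1. Norms and the estimate for the radiation

Let $\mathcal Y$ be the space of real functions in $L^2(\mathbb R^2)$ with Fourier support in $|\zeta|\le\eta_0$. We always take $\gamma-\gamma_0$ and $\tilde c$ in $C^1([0,T];\mathcal Y)$, so that their $y$-derivatives are controlled by Bernstein's inequality. Put
$$
\mathcal N_{\rm mod}=\|(\tilde c,\nabla\gamma)\|_{L^\infty L^2}+\|\mathfrak m\|_{L^2L^2\cap L^\infty L^2},\qquad \mathfrak r(t)=\|\mathfrak m\|_2+\|\nabla\gamma\|_4^2.
$$
When $\mathcal N_{\rm mod}\le1$, (2.4) gives $\|(\tilde c,\nabla\gamma)\|_{L^4_{t,y}}+\|\mathfrak r\|_{L^2\cap L^\infty}\lesssim\mathcal N_{\rm mod}$.

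Write $\Psi_s=(\rho_s,u_s)$ and $\phi_s=\phi_c(z)$. The errors of this ansatz are
$$
R=-\partial_t\Psi_s-A(\Psi_s)\cdot\nabla\Psi_s-(0,\nabla\phi_s),\qquad R_\phi=\Delta\phi_s-e^{\phi_s}+\rho_s,
$$
and $\operatorname{curl}v=-\partial_cu_c\,\nabla c\times\nabla z$. By (1.3), each of their terms contains a localized profile and either $|\nabla\gamma|^2$ or a derivative of $\mathfrak m$ (possibly of order zero). In particular, the velocity terms linear in $\nabla\gamma$ cancel, being part of $(-cu_c+\frac12u_c^2+h(\rho_c)+\phi_c)'\nabla z$. Thus
$$
\|\langle z\rangle^6(R,R_\phi,\operatorname{curl}v)\|_{H^k}\lesssim_k\mathfrak r. \tag{3.1}
$$

Let $\Pi=\frac12(1-i\omega(D)^{-1}\mathcal L)$, a multiplier of order zero. Set $\alpha=\Pi W$, so that $W=2\operatorname{Re}\alpha$. For any $Y=(Y_0,Y')$ we have $(\mathcal L^2+\omega^2)Y=(0,\sigma^2\operatorname{curl}\operatorname{curl}Y')$. Hence
$$
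(\partial_t-i\omega)\Pi Y=\Pi(\partial_t-\mathcal L)Y-\tfrac i2\big(0,\sigma^2\omega^{-1}\operatorname{curl}\operatorname{curl}Y'\big). \tag{3.2}
$$
The last term is a multiplier of order zero applied to $\operatorname{curl}Y'$.

Let $\|f\|_{V^2}$ be the sum of $\|f\|_{L^\infty L^2}$ and the $2$-variation of $t\mapsto e^{-it\omega}f(t)\in L^2$. Define
$$
\mathcal N_W=\|W\|_{L^\infty H^{12}}+\|\varsigma W\|_{L^2H^{12}}+\sup_\lambda\Big(\langle\lambda\rangle^8\|\alpha_\lambda\|_{V^2}+\max(\lambda^{-7/12},\lambda^7)\|\alpha_\lambda\|_{L^2L^{12}}\Big).
$$
By Bernstein's inequality, $\mathcal N_W$ controls $W$ in $L^2(W^{6,12}\cap C^{13/2})$. It is continuous in $T$ when $W\in CH^{12}\cap C^1H^{11}$.

**Proposition 3.1.** *Let $\Psi$ be an irrotational solution with $W\in C([0,T];H^{12})$. If $\mathcal N_{\rm mod}+\mathcal N_W\le\mathcal N$ and $\mathcal N$ is small, then*
$$
\mathcal N_W\lesssim\|W(0)\|_{H^{12}}+\|e^{-a\langle z\rangle}W\|_{L^2H^1}+\mathcal N_{\rm mod}+\mathcal N^{3/2}.
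$$
*If $\Psi_s$ is replaced by $(1,0)$, so that $\gamma$ only serves to define $z$, then*
$$
\mathcal N_W\lesssim\|W(0)\|_{H^{12}}+\mathcal N_W^{3/2}.
$$
*In that case $W^{\rm nl}=W-e^{t\mathcal L}W(0)$ satisfies $\|W^{\rm nl}\|_{L^\infty H^3}+\|\varsigma W^{\rm nl}\|_{L^2H^3}\lesssim\mathcal N_W^2$.*

The proof is in Sections 5 and 6. It does not depend on how $\gamma$ and $c$ are chosen.

### 3.2. Local existence of the modulation parameters

System (1.1) is symmetric hyperbolic with a smoothing nonlocal term. The classical local theory [Ma] therefore applies near the constant state and near $\Psi_*(z_0)$, where $z_0=x-c_0t-\gamma_0$. The solution is unique and stays irrotational. It continues as long as the perturbation is bounded in $H^{12}$ and $\rho$ is bounded below.

Let $(1,0)+W^f$ be the solution with $W^f(0)=W_0$. Write $W^f=(n^f,\nabla\psi^f)$, and let $\phi^f$ be its electric potential. Proposition 3.1 with $\gamma=0$ and a continuity argument show that $W^f$ is global. The same argument gives, whenever $\mathcal N_{\rm mod}$ is small,
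$$
\mathcal N_{W^f}\lesssim\delta,\qquad \|W^f-e^{t\mathcal L}W_0\|_{L^\infty H^3}+\|\varsigma(W^f-e^{t\mathcal L}W_0)\|_{L^2H^3}\lesssim\delta^2. \tag{3.3}
$$

The difference $D=\Psi-(\rho_*(z_0),u_*(z_0)\nabla z_0)-W^f$ vanishes initially. It solves a linear hyperbolic system whose source is exponentially localized in $H^{11}$. Energy estimates with truncations of $e^{az_0}$, followed by Grönwall's lemma, give $e^{az_0}D\in CH^{10}\cap C^1H^9$ on compact time intervals.

Integrating from $x=+\infty$ gives a potential $\psi^D$ for the velocity of $D$, in the same weighted space. The total potential $\psi=\psi_*(z_0)+\psi^f+\psi^D$ satisfies Bernoulli's law with zero constant. Define $U=(n^U,\psi^U)$ by
$$
(\rho-1,\psi)=Q_c(z)+(n^f,\psi^f)+U(t,z,y).
$$
Then
$$
W=W^f+\big(n^U,\ \nabla_{\mathrm x}\psi^U+\partial_c\psi_c\nabla c\big). \tag{3.4}
$$

We impose $\Lambda\hat U=0$ for $|\zeta|\le\eta_0$. At $t=0$ this holds with $\gamma=\gamma_0$, $c=c_0$ and $U=0$. The differential of the constraint with respect to $(\gamma-\gamma_0,\tilde c)\in\mathcal Y^2$ is
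$$
(\dot\gamma,\dot c)\mapsto\Lambda\big(\dot\gamma(Q_c'+\partial_zU)-\dot c\,\partial_cQ_c\big).
$$
It equals $-\mathrm{Id}+O(\|\tilde c\|_2+\|U\|_{X^1})$. By the implicit function theorem, $(\gamma,c)$ exists and is $C^1$ as long as these norms are small. Moreover $\|(\gamma_t,c_t)(0)\|_2\lesssim\delta$.

In the rest of this section and in Section 4, we assume that
$$
\mathcal N=\delta+\mathcal N_{\rm mod}+\mathcal N_W+\|U\|_{L^\infty X^2\cap L^2X^2} \tag{3.5}
$$
is small.

### 3.3. The equation for $U$

For a triple $\Theta=(n,\psi,\phi)$, set
$$
\mathfrak E(\Theta)=\Big(\partial_tn+\operatorname{div}((1+n)\nabla\psi),\ \ \partial_t\psi+\tfrac12|\nabla\psi|^2+h(1+n)+\phi,\ \ e^\phi-1-\Delta\phi-n\Big).
$$
Let $\Theta_c=(Q_c,\phi_c)$, $\Theta^f=(n^f,\psi^f,\phi^f)$ and $\mathbf U=(U,\phi^U)$, where $\phi^U=\phi-\phi_s-\phi^f$. Then
$$
\mathfrak E(\Theta_c(z)+\Theta^f+\mathbf U)=\mathfrak E(\Theta^f)=0.
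$$

In the variables $(t,z,y)$, the derivatives $\partial_t$ and $\nabla_y$ become $\partial_t-(c_0+\gamma_t)\partial_z$ and $\nabla_y-\nabla\gamma\,\partial_z$. Let $\mathfrak L$ and $\mathfrak L_\infty$ be the linearizations of $\mathfrak E$ at $\Theta_*$ and at $0$, in these variables with $\gamma=0$. Subtracting the two equations gives
$$
\mathfrak L(\mathbf U-\gamma\Theta_*'+\tilde c\,\partial_c\Theta_*)=-\mathfrak F,
$$
$$
\mathfrak F=(\mathfrak L-\mathfrak L_\infty)\Theta^f+|\nabla\gamma|^2\big((\rho_*u_*)',\tfrac12u_*^2,-\phi_*''\big)+\mathfrak F^{\rm nl}. \tag{3.6}
$$
The coefficients of $\mathfrak L-\mathfrak L_\infty$ are $O(e^{-\kappa|z|})$, and $\psi^f$ enters only through its gradient.

Call *small factor* any of $\tilde c,\nabla\gamma,\mathfrak m,W^f,\phi^f,n^U,\nabla\psi^U,\phi^U$, or one of their derivatives. By (3.3), (3.4) and the Poisson equation, those that occur below are $O(\mathcal N)$ in $L^\infty$. By Taylor's formula, and up to bounded coefficients, each term of $\mathfrak F^{\rm nl}$ has one of three forms:

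- **(a)** A small factor times a spatial derivative of $\mathbf U$. In the first row this is a derivative of order at most one of $(n^U,\nabla\psi^U)$. In the second it is $n^U$ or $\nabla\psi^U$. In the third it is a derivative of order at most two of $\phi^U$.
- **(b)** A small factor, times a profile that is $O(\min(1,e^{-\kappa z}))$, times a derivative of $\mathfrak m$, $W^f$ or $\phi^f$. The orders on $W^f,\phi^f$ are as in (a).
- **(c)** $\tilde c|\nabla\gamma|^2$ times a profile that is $O(e^{-\kappa|z|})$.

Eliminating the electric potential gives
$$
(\partial_t-L)(U-\gamma Q_*'+\tilde c\,\partial_cQ_*)=F,\qquad F=-(\mathfrak F_1,\mathfrak F_2-J_*\mathfrak F_3). \tag{3.7}
$$
Since $L(\eta)-L(0)=O(\eta^2)$, the terms with $\gamma$ and $\tilde c$ on the left are $O(\|\mathfrak m\|_2)$ in $X^1$.

Put
$$
\mathfrak v(t)=\|\langle z\rangle^{-5}W^f\|_{H^3},\qquad \mathfrak f(t)=\mathfrak v+\|\nabla\gamma\|_4^2+\mathcal N\big(\|U\|_{X^2}+\|\mathfrak m\|_2\big).
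$$
Let $k(t,y)=\ell(n^f,\psi^f)$, so that $\|k\|_2\lesssim\mathfrak v$.

**Lemma 3.2.** *We have $\|\phi^U\|_{H^3_a}\lesssim\|U\|_{X^1}+\mathfrak r+\mathfrak v$ and $\|F\|_{X^1}\lesssim\mathfrak f$. For $|\zeta|\le\eta_0$,*
$$
\widehat{\ell(F)}=-\partial_t\hat k+\eta\hat g_1+\hat g_2,\qquad \|g_1(t)\|_2\lesssim\mathfrak f(t),\qquad \|g_2\|_{L^{4/3}_{t,y}}\lesssim\mathcal N^2.
$$

*Proof.* The first bound is the weighted elliptic estimate for
$$
e^{\phi_s+\phi^f}(e^{\phi^U}-1)-\Delta_{\mathrm x}\phi^U=n^U+R_\phi-(e^{\phi_s}-1)(e^{\phi^f}-1).
$$
Next, $e^{az}\min(1,e^{-\kappa z})\le e^{-a|z|}$. So (3.6) and (a)–(c) give $\|\mathfrak F\|_{H^1_a\times H^2_a\times L^2_a}\lesssim\mathfrak f$, which is the second bound.

For the last claim, set $\tilde\ell(\mathfrak F)=\int(u_*\mathfrak F_1-n_*'\mathfrak F_2+\phi_*'\mathfrak F_3)\,dz$. Since $J_*(\eta)n_*'=\phi_*'-\eta^2J_*(\eta)\phi_*'$, the sum $\ell(F)+\tilde\ell(\mathfrak F)$ can be put in $\eta\hat g_1$. Integration by parts and (1.3) give
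$$
\tilde\ell(\mathfrak L\Theta^f)=\partial_tk+\operatorname{div}_y\int\big(\rho_*u_*\nabla_y\psi^f-\phi_*'\nabla_y\phi^f\big)dz.
$$
The last term also goes in $\eta\hat g_1$. The coefficient of $|\nabla\gamma|^2$ in (3.6) is annihilated by $\tilde\ell$, because the three integrands are odd.

It remains to treat $\mathfrak F^{\rm nl}-\mathfrak L_\infty\Theta^f$. Let $\Xi$ be the sum of the moduli of the derivatives of order at most two of $\mathfrak m,W^f,\phi^f,n^U,\nabla\psi^U,\phi^U$. Let $\mathfrak p=|\tilde c|+|\nabla\gamma|$. By (a)–(c) and $\mathfrak E(\Theta^f)=0$, this remainder is $O((\mathfrak p+\Xi)\Xi+\mathfrak p^3)$.

The function $\tilde\Xi=\|e^{-a|z|}\Xi\|_{L^2_z}$ is $O(\mathcal N)$ in $L^2_{t,y}$, and $\Xi\lesssim\mathcal N$. Since $\kappa\ge2a$, the image of the remainder under $\tilde\ell$ is
$$
O\big(\mathfrak p\tilde\Xi+\mathcal N^{1/2}\tilde\Xi^{3/2}+\mathfrak p^3\big).
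$$
This is $O(\mathcal N^2)$ in $L^{4/3}_{t,y}$, because $\|\mathfrak p\|_{L^4_{t,y}}\lesssim\mathcal N$. ∎

## 4. Estimates of the modulation parameters and of $U$ in the weighted space

**Proposition 4.1.** *If the quantity (3.5) is small, then*
$$
\mathcal N_{\rm mod}+\|U\|_{L^\infty X^2\cap L^2X^2}+\|e^{-a\langle z\rangle}W\|_{L^2H^1}\lesssim\delta+\mathcal N^2.
$$

*Proof.* By (3.3), $\|\mathfrak f\|_{L^2\cap L^\infty}\lesssim\delta+\mathcal N^2$.

*Step 1. The modulation parameters.* Applying $\Lambda$ to (3.7) gives
$$
\partial_t(\hat\gamma,\hat{\tilde c})=\mathsf A(\hat\gamma,\hat{\tilde c})+\Lambda\hat F.
$$
Set $q=(b_1\eta\hat\gamma,\ \hat{\tilde c}+\hat k/\ell_*)$ for $|\zeta|\le\eta_0$. By (2.2) and Lemma 3.2, with new functions $g_1,g_2$,
$$
\partial_tq=\mathsf Bq+\eta\hat g_1+\hat g_2,\qquad \|g_1(t)\|_2\lesssim\mathfrak f(t),\qquad \|g_2\|_{L^{4/3}_{t,y}}\lesssim\mathcal N^2. \tag{4.1}
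$$
We have $\|q(0)\|_2\lesssim\delta$. The modulation equations and (2.2) also give $\|\mathfrak m\|_2\lesssim\|\eta q\|_2+\mathfrak f$. Lemma 2.2 now bounds $\mathcal N_{\rm mod}$.

*Step 2. Lower order norms.* Lemma 2.3 and (3.7) give $\|U\|_{L^2X^1}\lesssim\delta+\mathcal N^2$. The bound on $e^{-a\langle z\rangle}W$ follows from (3.3) and (3.4).

*Step 3. The $X^2$ norms.* In the original variables, let $Y=(n^U,\nabla_{\mathrm x}\psi^U)$ and $\Psi^\flat=\Psi-Y$. Then
$$
\partial_tY+A(\Psi)\cdot\nabla Y=-\big(A(\Psi)-A(\Psi^\flat)\big)\cdot\nabla\Psi^\flat-(0,\nabla\phi^U)-(\mathfrak E_1,\nabla\mathfrak E_2)\big(\Theta_c(z)+\Theta^f\big).
$$
The first term on the right has the form $BY$ of Lemma 2.1. The other two are $O(\|U\|_{X^1}+\mathfrak r+\mathfrak v)$ in $H^2_a$. Lemma 2.1 with $m=2$ finishes the proof. ∎

## 5. Energy estimates in the usual Sobolev space

In Sections 5 and 6 we work under the hypotheses of Proposition 3.1. Near the constant state, take $\mathfrak r=0$, $\phi_s=0$ and $\mathcal N=\mathcal N_W$. All terms containing a profile are then absent.

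### 5.1. The equation for the radiation

We write $f\in\mathfrak W$ if
$$
\|f\|_{L^\infty H^{12}}+\|\varsigma f\|_{L^2H^{12}}+\|f\|_{L^2(W^{6,12}\cap C^{13/2})}\lesssim\mathcal N.
$$
For $m=11,12$, we write $f\in\mathfrak R^m$ if $f=f_1+f_2$ with
$$
\|f_1\|_{L^2H^m}+\|f_1\|_{L^1(W^{m-6,6}\cap C^{m-11/2})}+\|\varsigma^{-1}f_2\|_{L^2H^m}\lesssim\mathcal N.
$$
We have $W\in\mathfrak W$, and $\mathfrak W\cdot\mathfrak W\subset\mathfrak R^{12}$ by the tame product estimate. Multiplication by a smooth function that is $O(\varsigma^2)$ with all its derivatives also maps $\mathfrak W$ into $\mathfrak R^{12}$.

The function $\varphi=\phi-\phi_s$ solves $e^{\phi_s}(e^\varphi-1)-\Delta\varphi=n+R_\phi$. It is small by the maximum principle. Elliptic estimates then give
$$
\|\varpi\varphi\|_{H^{m+2}}\lesssim\|\varpi n\|_{H^m}+\mathfrak r\qquad\text{for }m\le12,\quad \varpi\in\{1,\varsigma,e^{-a\langle z\rangle}\}.
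$$
Moreover,
$$
\varphi=In-I(e^\varphi-1-\varphi)+I\big[R_\phi-(e^{\phi_s}-1)(e^\varphi-1)\big]. \tag{5.1}
$$
Hence $\varphi\in\mathfrak W$, and both $\varphi-In$ and its gradient lie in $\mathfrak R^{12}$. Put $d(t)=\|(W,\varphi)(t)\|_{W^{6,\infty}}$, so that $\|d\|_{L^2\cap L^\infty}\lesssim\mathcal N$.

Insert (5.1) into its own quadratic term, and use $v\cdot\nabla v=\frac12\nabla|v|^2-v\times\operatorname{curl}v$. With $\mathcal D(F,f)=-(\operatorname{div}F,\nabla f)$, we obtain
$$
\partial_tW=\mathcal LW+\mathcal D(\mathcal Q+\mathcal C)+G,\qquad \mathcal Q=\Big(nv,\ \tfrac12\big(|v|^2+h''(1)n^2-I[(In)^2]\big)\Big). \tag{5.2}
$$
Here $G$ collects the terms containing a profile or one of the errors (3.1), and $\mathcal C$ collects the remaining terms, which are at least cubic. Product estimates give, for $0\le m\le11$,
$$
\begin{gathered}
\|\mathcal Q\|_{L^2H^{12}\cap L^1W^{6,6}}\lesssim\mathcal N^2,\qquad \|\mathcal C\|_{L^1H^{12}\cap L^2H^{12}}\lesssim\mathcal N^3,\\
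\|\langle z\rangle^6G\|_{H^m}\lesssim\|e^{-a\langle z\rangle}W\|_{H^{m+1}}+\mathfrak r.
\end{gathered}\tag{5.3}
$$
Near the constant state, $G=0$.

### 5.2. The cubic terms

By Hölder's inequality, $|\iint ABC|$ is bounded by each of
$$
\begin{gathered}
\|A\|_{L^2L^\infty}\|B\|_{L^2L^2}\|C\|_{L^\infty L^2},\qquad \|A\|_{L^1L^\infty}\|B\|_{L^\infty L^2}\|C\|_{L^\infty L^2},\\
\|\varsigma^{-1}A\|_{L^2L^\infty}\|\varsigma B\|_{L^2L^2}\|C\|_{L^\infty L^2}.
\end{gathered}\tag{5.4}
$$
Suppose that $A,B,C$ are derivatives of elements of $\mathfrak W$, of orders at most $6,12,12$. By (5.4), each of the following changes costs $O(\mathcal N^3)$:

- adding to $A$ a derivative of order at most $6$ of an element of $\mathfrak R^{12}$;
- adding to $B$ or $C$ a function that is $O(\mathcal N)$ in $L^2L^2$;
- replacing a smooth coefficient depending on $(\Psi,\phi)$ by its value at the constant state.

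**Lemma 5.1.** *Let $m_i\in\{1,I,\partial_jI\}$, and let $W^{(i)}$ be components of $W$. Suppose that $1\le|\beta_i|\le12$, $|\beta_1|\le6$ and $\sum|\beta_i|\in\{24,25\}$. Then, for $t\le T$,*
$$
\Big|\int_0^t\!\!\int w_M\prod_{i=1}^3m_i\partial^{\beta_i}W^{(i)}\Big|\lesssim_M\mathcal N^3.
$$

*Proof. Step 1. A symmetric unknown.* Let $\mathfrak s=\sqrt{P'(\rho)/K}$, let $r$ be a primitive of $\mathfrak s/\rho$, and put $W^\sharp=(r(\rho)-r(\rho_s),v)$. Since $r'(1)=1$, we have $W^\sharp-W\in\mathfrak R^{12}$. In the variables $(r,u)$, system (1.1) reads
$$
(\partial_t+u\cdot\nabla)(r,u)+\mathfrak s\,(\operatorname{div}u,K\nabla r)+(0,\nabla\phi)=0.
$$
Subtract the corresponding approximate equation for $\Psi_s$, and set $Z=w_M^{1/3}W^\sharp\in\mathfrak W$. The derivatives of $w_M$ are $O(\varsigma^2)$. So (3.1) and (5.1) give
$$
\partial_tZ+u\cdot\nabla Z-\mathfrak s\mathcal LZ\in\mathfrak R^{12},\qquad \operatorname{curl}Z'\in\mathfrak R^{12},\qquad \partial_tZ-\mathcal LZ\in\mathfrak R^{11}. \tag{5.5}
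$$
The commutator $[w_M^{1/3},m_i\partial^{\beta_i}]W$ is $O(\mathcal N)$ in $L^2L^2$, and is $O(\varsigma^2d)$ pointwise when $i=1$. By (5.4), it is therefore enough to estimate $\iint\prod m_i\partial^{\beta_i}Z^{(i)}$.

*Step 2. Dyadic pieces.* Write $Z=\Pi Z+\overline{\Pi Z}$ and decompose each factor dyadically. We get integrals $\iint gfh$, in which each factor is an adapted multiplier applied to $\Pi Z$, or the conjugate of such a function. Let $g$ have the lowest frequency $\mu$, and let $\lambda$ be the highest frequency. Then $f$ and $h$ have frequency $\simeq\lambda$, and the integral comes with a coefficient $O(\mu\lambda^{23}\langle\lambda\rangle)$.

We state the bounds for unconjugated factors. By (3.2), (5.5) and Bernstein's inequality, $(\partial_t-i\omega)g=F^1+F^2$ with
$$
\begin{gathered}
\|g\|_{L^2L^\infty\cap L^\infty L^\infty}\lesssim\mathcal N\min(\mu^{1/4},\mu^{-13/2}),\qquad \|F^1\|_{L^1L^\infty}\lesssim\mathcal N\min(\mu^{1/2},\mu^{-11/2}),\\
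\|\langle\mu_-z\rangle^{3/4}F^2\|_{L^2L^\infty}\lesssim\mathcal N\mu^{3/2}\langle\mu\rangle^{-11}.
\end{gathered}\tag{5.6}
$$

For $f$, and likewise for $h$, write $(\partial_t-i\omega+\mathcal T)f=F_f$. If $\lambda\le1$, take $\mathcal T=0$. Then
$$
\|f\|_{L^\infty L^2}+\|F_f\|_{L^2L^2}+\lambda^{3/4}\|\varsigma f\|_{L^2L^2}\lesssim\mathcal N. \tag{5.7}
$$
If $\lambda>1$, take $\mathcal T=(u\cdot\nabla-i(\mathfrak s-1)\omega)\chi(D/\lambda)$, where $\chi$ is a real annular cutoff equal to one on the frequencies of $f$ and $h$. Then
$$
\big\|\lambda^{12}\|f\|_2\big\|_{L^\infty_t\ell^2_\lambda}+\big\|\lambda^{12}\big(\|F_f\|_2+\|(\varsigma+d)f\|_2\big)\big\|_{L^2_t\ell^2_\lambda}\lesssim\mathcal N. \tag{5.8}
$$

To bound $F_f$ in (5.8), use (3.2) and (5.5), and split $u$ and $\mathfrak s-1$ into a smooth localized part and a part $b\in\mathfrak W$. For the second part, the standard commutator estimate (see [BCD, Section 2.10]) gives, with $q_\lambda$ adapted to $\lambda$,
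$$
\big\|\lambda^{12}\|[q_\lambda(D),b]\nabla Z\|_2\big\|_{\ell^2_{\lambda\ge1}}\lesssim\|\nabla b\|_\infty\|Z\|_{H^{12}}+\|b\|_{H^{12}}\|\nabla Z\|_\infty.
$$
For the first part, symbolic calculus gives the bound $\|\varsigma Z\|_{H^{12}}$.

*Step 3. The normal form.* Let $\Phi=\pm\omega(\xi_1)\pm\omega(\xi_2)\pm\omega(\xi_1+\xi_2)$, with a minus sign for each conjugated factor. Let $\hat{\mathsf k}$ be $(i\Phi)^{-1}$ times smooth cutoffs equal to one on the three frequency supports. With $\theta=\lambda_-/\langle\mu\rangle$, we claim that
$$
\iint\langle\theta\mu p\rangle^2\langle\theta\lambda q\rangle^2|\mathsf k(p,q)|\,dp\,dq\lesssim\mu^{-1}\theta^{-5}. \tag{5.9}
$$
We also claim that $\mu^{-1}$ can be replaced by $\lambda^{-1}$ if $f$ and $h$ carry the same sign.

If the signs agree and $\mu\ll\lambda$, then $|\Phi|\simeq\lambda$ and the claim is immediate. In the other cases, $\tilde\Phi=\Phi/\mu$ has bounded derivatives of all orders in $(\xi_1/\mu,\xi_2/\lambda)$. For $\mu\ll\lambda$ this follows from
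$$
\omega(\xi_1+\xi_2)-\omega(\xi_2)=\xi_1\cdot\int_0^1\nabla\omega(\xi_2+\tau\xi_1)\,d\tau.
$$
By Lemma A.1, $|\tilde\Phi|\gtrsim\theta^2$ on a fixed neighbourhood of the rescaled support. So $\tilde\Phi$ has locally constant sign, and Taylor's formula gives $|\nabla\tilde\Phi|\lesssim|\tilde\Phi|^{1/2}$. Consequently $|\partial^\beta\tilde\Phi^{-1}|\lesssim\theta^{-2-|\beta|}$. Cauchy–Schwarz and Plancherel in $\mathbb R^6$ cost a further factor $\theta^{-3}$, which proves (5.9).

Define
$$
\mathcal B(g,f,h)=\iiint\mathsf k(p,q)\,g(\mathrm x-p)f(\mathrm x-q)h(\mathrm x)\,dp\,dq\,d\mathrm x.
$$
Then $\int gfh$ equals $\frac d{dt}\mathcal B(g,f,h)$, minus the terms in which one factor is replaced by its source, plus the terms containing $\mathcal T$. By (5.9), $|\mathcal B|\lesssim\mu^{-1}\theta^{-5}\|g\|_\infty\|f\|_2\|h\|_2$. Up to exchanging $f$ and $h$, the source terms are bounded by
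$$
\mu^{-1}\theta^{-5}\Big(\|F^1\|_\infty\|f\|_2+(\mu_-\lambda_-)^{-3/4}\|\langle\mu_-z\rangle^{3/4}F^2\|_\infty\|\varsigma f\|_2+\|g\|_\infty\|F_f\|_2\Big)\|h\|_2. \tag{5.10}
$$

*Step 4. The terms containing $\mathcal T$.* Up to the same exchange, we claim that they are bounded by
$$
\mu^{-1}\theta^{-5}\langle\mu\rangle\|g\|_\infty\|(\varsigma+d)f\|_2\|h\|_2. \tag{5.11}
$$
If the signs agree, use $\|\mathcal Tf\|_2\lesssim\lambda\|(\varsigma+d)f\|_2$ and the improved form of (5.9).

Suppose that the signs differ. The operator $\mathcal T$ is a sum of terms $b\,\mathsf p(D)$, where $b$ is real, $|b|+|\nabla b|\lesssim\varsigma+d$, and $\mathsf p(D)$ is skew-adjoint. The kernel of $\mathsf p(D)$ satisfies $\int|\check{\mathsf p}||\mathrm x|^j\lesssim\lambda^{1-j}$. For fixed $p,q$, the two contributions of such a term add up to
$$
\iint\check{\mathsf p}(\mathrm x-\mathrm x')\big[g(\mathrm x-p)b(\mathrm x-q)-g(\mathrm x'-p)b(\mathrm x')\big]f(\mathrm x'-q)h(\mathrm x)\,d\mathrm x'\,d\mathrm x.
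$$
The bracket is at most a constant times
$$
\|g\|_\infty\big(\langle\mu\rangle|\mathrm x-\mathrm x'|+|q|\big)\langle\mathrm x-\mathrm x'\rangle\langle q\rangle\,(\varsigma+d)(\mathrm x'-q).
$$
Young's inequality produces the factor $(\langle\mu\rangle+\lambda|q|)\langle q\rangle\lesssim\langle\mu\rangle\langle\theta\lambda q\rangle^2$. Now (5.9) gives (5.11).

*Step 5. Summation.* Multiply the boundary terms, (5.10) and (5.11) by $\mu\lambda^{23}\langle\lambda\rangle$. Sum in $\lambda$ by Cauchy–Schwarz at each time, then integrate in time. By (5.6)–(5.8), the result is $O(\mathcal N^3\min(\mu^{1/4},\mu^{-1/2}))$. This is summable in $\mu$. ∎

### 5.3. The energy inequality

**Proposition 5.2.** *We have*
$$
\|W\|_{L^\infty H^{12}}+\|\varsigma W\|_{L^2H^{12}}\lesssim\|W(0)\|_{H^{12}}+\|W\|_{L^\infty L^2}+\|\varsigma W\|_{L^2L^2}+\|\mathfrak r\|_{L^2}+\mathcal N^{3/2}.
$$

*Proof.* As usual, the computation is justified by mollification. Let $|\beta|=12$, $Y=\partial^\beta W$ and $J=(e^\phi-\Delta)^{-1}$. Then
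$$
\partial_tY+A(\Psi)\cdot\nabla Y+(0,\nabla JY_0)=f-(0,\nabla Jf_\phi),
$$
where
$$
f=\partial^\beta R-\partial^\beta\big[(A(\Psi)-A(\Psi_s))\cdot\nabla\Psi_s\big]-[\partial^\beta,A(\Psi)]\cdot\nabla W,
$$
$$
f_\phi=\partial^\beta R_\phi+e^\phi\partial^\beta\varphi-\partial^\beta\big[e^{\phi_s}(e^\varphi-1)\big].
$$

Put $w=w_M$, $\varpi=w^{1/2}$ and $p=J(\varpi Y_0)$. Define
$$
E_\beta=\int we(Y)+\frac12\int p\,\varpi Y_0\simeq\|Y\|_2^2.
$$
Apply (2.1) to the first integral, and differentiate the second using $\partial_tJ=-Je^\phi\phi_tJ$. The terms $\pm\int\rho\varpi Y'\cdot\nabla p$ cancel, and we get
$$
E_\beta'+\theta_0M\int\varsigma^2we(Y)\le\int w(\mathfrak q+Sf\cdot Y)+\int f_\phi\,J\operatorname{div}(w\rho Y')+\int p\varpi f_0+\mathcal J_1+\mathcal J_2,
$$
with
$$
\mathcal J_1=\int pY_0(\partial_t+u\cdot\nabla)\varpi+\rho p\nabla\varpi\cdot Y'-\rho\varpi Y'\cdot[\varpi,\nabla J]Y_0,
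$$
$$
\begin{aligned}
\mathcal J_2=\int{}&\varpi p\nabla\rho\cdot Y'+\tfrac12e^\phi(\operatorname{div}u-\phi_t-u\cdot\nabla\phi)p^2\\
&+\tfrac12\operatorname{div}u\,|\nabla p|^2+\partial_iu_j\,\partial_ip\,\partial_jp+p\,\nabla\operatorname{div}u\cdot\nabla p.
\end{aligned}
$$

We have $[\varpi,J]=-J(2\nabla\varpi\cdot\nabla+\Delta\varpi)J$, $J-I=J(1-e^\phi)I$ and $\phi_t=-J\operatorname{div}(\rho u)$. These identities give
$$
\|\varsigma p\|_{H^1}+\|\varsigma^{-1}[\varpi,\nabla J]Y_0\|_2\lesssim_M\|\varsigma W\|_{H^{11}},\qquad |\phi_t+I\operatorname{div}v|\lesssim e^{-\kappa|z|}+d^2. \tag{5.12}
$$
They also give
$$
\|p-\varpi IY_0\|_{L^2H^1}+\|J\operatorname{div}(w\rho Y')-wI\operatorname{div}Y'\|_{L^2L^2}\lesssim_M\mathcal N. \tag{5.13}
$$

Expand $\Psi=\Psi_s+W$ and $\phi=\phi_s+\varphi$ in all differentiated factors. The terms fall into three groups.

*Localized terms.* These are $\mathcal J_1$ and the terms containing a factor $O(e^{-\kappa|z|})$ or an error from (3.1). By (5.12), their sum is at most
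$$
C\int e^{-\kappa|z|}w|\nabla^{12}W|^2+C_M\|\varsigma W\|_{H^{12}}\big(\|\varsigma W\|_{H^{11}}+\mathfrak r\big).
$$
The first integral comes only from the local expression $w(\mathfrak q+Sf\cdot Y)$, so $C$ does not depend on $M$.

*Terms of degree at least four.* All but two of their factors carry at most six derivatives. They are $O(d^2\mathcal N^2)$, so their time integral is $O(\mathcal N^4)$.

*Cubic terms.* Use (5.4), (5.12) and (5.13) to freeze the coefficients and to make the replacements
$$
\varphi\to In,\qquad \phi_t\to-I\operatorname{div}v,\qquad p\to\varpi IY_0,\qquad \nabla p\to\varpi\nabla IY_0,\qquad J\operatorname{div}(w\rho Y')\to wI\operatorname{div}Y'.
$$
In the last term of $\mathcal J_2$, write $I\partial^\beta=(\partial_jI)\partial^{\beta'}$ with $|\beta'|=11$. Every resulting term is covered by Lemma 5.1.

Sum over $\beta$ and integrate in time. Fix $M$ large enough to absorb the first localized integral. Then conclude with the interpolation inequality $\|\varsigma W\|_{H^{11}}\le\varepsilon'\|\varsigma W\|_{H^{12}}+C_{\varepsilon'}\|\varsigma W\|_2$. ∎

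## 6. Space-time estimates

The space $U^p$ is the atomic space generated by the functions $\sum_j1_{[t_{j-1},t_j)}e^{it\omega}f_j$ with $\sum\|f_j\|_2^p=1$. We use the following facts from [HHK, Section 2], for right-continuous functions:

- $U^2\subset V^2\subset U^4$.
- An $L^p_t$ estimate for free waves extends to $U^p$.
- For $F\in L^1L^2$, the $U^2$ norm of $\int_0^te^{i(t-s)\omega}F\,ds$ is $\lesssim\sup_{\|h\|_{V^2}\le1}|\iint F\bar h|$.

Fix an even Schwartz function $\chi$ on $\mathbb R$ with integral one and Fourier support in $[-\frac14,\frac14]$. For $\Omega>0$, set
$$
f^{\rm lo}(t)=\int\Omega\chi(\Omega s)e^{is\omega}f(t-s)\,ds,\qquad f^{\rm hi}=f-f^{\rm lo}.
$$
Then, as in [HHK],
$$
\|f^{\rm lo}\|_{V^2}\lesssim\|f\|_{V^2},\qquad \|f^{\rm hi}\|_{L^2L^2}\lesssim\Omega^{-1/2}\|f\|_{V^2}. \tag{6.1}
$$
The function $\chi_1(s)=1_{s>0}-\int_{-\infty}^s\chi$ is bounded and decays rapidly. Integration by parts gives
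$$
f^{\rm hi}(t)=\int\chi_1(\Omega s)e^{is\omega}\big[(\partial_t-i\omega)f\big](t-s)\,ds. \tag{6.2}
$$

**Proposition 6.1.** *The function $\alpha^{\rm nl}=\int_0^te^{i(t-s)\omega}\Pi\mathcal D(\mathcal Q+\mathcal C)\,ds$ satisfies*
$$
\|\alpha^{\rm nl}_\nu\|_{U^2}\lesssim\min(\nu^{1/3},\nu^{-17/2})\,\mathcal N^2.
$$

*Proof.* By (5.3), $\mathcal C$ contributes $O(\nu\langle\nu\rangle^{-12}\mathcal N^3)$.

For $\mathcal Q$, duality leads to a sum of terms $\nu|\mathcal I|$, where $\mathcal I=\iint gfh$. Up to adapted multipliers and conjugation, two factors are dyadic pieces of $\alpha$. The third is a test function of frequency $\nu$, supported in $[0,T]$, with $V^2$ norm at most one. Extend $\alpha$ outside $[0,T]$ by the free flow. By Lemma A.2(b), its $L^2L^{12}$ bounds then hold on all of $\mathbb R$.

Again let $g$ have the lowest frequency $\mu$, and let $\lambda$ be the highest. Take $\Omega$ to be a small multiple of $\mu\lambda_-^2\langle\mu\rangle^{-2}$. By Lemma A.1, $\iint g^{\rm lo}f^{\rm lo}h^{\rm lo}=0$. Hence
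$$
\mathcal I=\iint g^{\rm hi}fh+\iint g^{\rm lo}f^{\rm hi}h+\iint g^{\rm lo}f^{\rm lo}h^{\rm hi}. \tag{6.3}
$$
In each term, put the factor marked "hi" in $L^2L^2$ and apply Lemma A.2(c) to the other two. This gives
$$
|\mathcal I|\lesssim\Omega^{-1/2}(\mu\lambda)^{1/2}\|g\|_{V^2}\|f\|_{V^2}\|h\|_{V^2},\qquad \Omega^{-1/2}(\mu\lambda)^{1/2}\simeq\frac{\langle\mu\rangle\lambda^{1/2}}{\lambda_-}. \tag{6.4}
$$

*Case 1. The test function is $g$.* Then $\mu=\nu$, and (6.4) is enough:
$$
\nu\sum_{\lambda\ge\nu}\frac{\langle\nu\rangle\lambda^{1/2}}{\lambda_-\langle\lambda\rangle^{16}}\lesssim\min(\nu^{1/2},\nu^{-13}).
$$

*Case 2. The test function is $h$.* Then $\nu\simeq\lambda$. To sum in $\mu$, we prove the second bound
$$
|\mathcal I|\lesssim\min(\mu^{1/12},\mu^{-1})\,\lambda_-^{-5}\langle\lambda\rangle^{-19/2}\mathcal N^2. \tag{6.5}
$$

Bernstein's inequality and (6.1) give
$$
\|g^{\rm lo}\|_{L^2L^\infty}\le\|g\|_{L^2L^\infty}+\|g^{\rm hi}\|_{L^2L^\infty}\lesssim\min(\mu^{5/6},\mu^{-6})\lambda_-^{-1}\mathcal N.
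$$
By (3.2), (5.3), (6.1) and (6.2),
$$
\|f^{\rm hi}\|_{L^2L^2}\lesssim\min\big(\Omega^{-1/2}\langle\lambda\rangle^{-8},\Omega^{-1}\langle\lambda\rangle^{-11}\big)\mathcal N\le\Omega^{-3/4}\langle\lambda\rangle^{-19/2}\mathcal N.
$$
Also $\|f^{\rm lo}\|_{L^\infty L^2}\|h^{\rm hi}\|_{L^2L^2}\lesssim\Omega^{-1/2}\langle\lambda\rangle^{-12}\mathcal N$. This proves (6.5) for the last two terms of (6.3).

For the first term, use (6.2) to write $g^{\rm hi}=g_1+g_2$. Here $g_1$ comes from $\mathcal D(\mathcal Q+\mathcal C)$, and $g_2$ comes from $G$ and $\operatorname{curl}v$. Let $k_s$ be the kernel of $e^{is\omega}$ smoothly localized to frequency $\mu$, and put $\varrho=|s|+\Omega^{-1}$. Plancherel and Hölder give
$$
\|\langle\mathrm x/\varrho\rangle^2k_s\|_2\lesssim\mu^{3/2},\qquad \|k_s\|_{6/5}\lesssim\mu^{3/2}\varrho.
$$
The $L^1W^{6,6}$ bound in (5.3) therefore yields
$$
\|g_1\|_{L^1L^\infty}\lesssim\Omega^{-2}\mu^{5/2}\langle\mu\rangle^{-6}\mathcal N\lesssim\min(\mu^{1/2},\mu^{-1})\lambda_-^{-4}\mathcal N.
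$$
Next, $\langle z(t,\mathrm x)\rangle\lesssim\varrho\,\langle(\mathrm x-\mathrm x')/\varrho\rangle\langle\mu_-z(t-s,\mathrm x')\rangle$. So Cauchy–Schwarz and (A.1) give, on $[0,T]$,
$$
\|\varsigma^{-1}g_2\|_{L^2L^\infty}\lesssim\Omega^{-7/4}\mu^{3/2}\mu_-^{1/2}\langle\mu\rangle^{-11}\mathcal N\lesssim\min(\mu^{1/4},\mu^{-1})\lambda_-^{-7/2}\mathcal N.
$$
Finally, $\|f\|_{L^\infty L^2}+\lambda_-^{3/4}\|\varsigma f\|_{L^2L^2}\lesssim\langle\lambda\rangle^{-12}\mathcal N$. Now (5.4) completes the proof of (6.5).

For $\nu\ge1$, summing (6.5) gives $\nu^{-17/2}\mathcal N^2$. For $\nu\le1$, combine (6.4) and (6.5):
$$
\nu\sum_{\mu\lesssim\nu}\min\big(\nu^{-1/2},\mu^{1/12}\nu^{-5}\big)\lesssim\nu^{1/2}\langle\log\nu\rangle\lesssim\nu^{1/3}.
$$
∎

**Proof of Proposition 3.1.** The range of $\mathcal D$ is irrotational. By (3.2) and (5.2), $W-2\operatorname{Re}\alpha^{\rm nl}$ therefore solves $\partial_tY=\mathcal LY+G$ with data $W(0)$. Lemma A.2(a), Proposition 6.1 and (5.3) give
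$$
\|W\|_{L^\infty L^2}+\|\varsigma W\|_{L^2L^2}\lesssim\|W(0)\|_2+\|e^{-a\langle z\rangle}W\|_{L^2H^1}+\mathcal N_{\rm mod}+\mathcal N^2.
$$
Proposition 5.2 now bounds the first two terms of $\mathcal N_W$. By (3.1) and (5.3), it also bounds $\|\langle z\rangle^6(G,\operatorname{curl}v)\|_{L^2H^{11}}$.

For the dyadic norms, write Duhamel's formula for $\alpha$ using (3.2). Apply Lemma A.2(b) to the data, and Lemma A.2(d) to the terms with $G$ and $\operatorname{curl}v$. For $\alpha^{\rm nl}$, use Proposition 6.1 and Lemma A.2(b), noting that $\frac{11}{12}-\frac{17}2<-7$.

Near the constant state, $G$, $\operatorname{curl}v$ and $\mathfrak r$ vanish, and $W^{\rm nl}=2\operatorname{Re}\alpha^{\rm nl}$. This gives the remaining assertions. ∎

## 7. Proof of Theorems 1.1 and 1.2

**Proof of Theorem 1.1.** The quantity (3.5) is continuous in $T$ and is $O(\delta)$ at $T=0$. Propositions 3.1 and 4.1 give $\mathcal N\lesssim\delta+\mathcal N^{3/2}$ while it is small. So $\mathcal N\lesssim\delta$ on the whole interval where the decomposition exists.

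Suppose that this interval is bounded. The parameters $(\gamma-\gamma_0,\tilde c)$ are Lipschitz in time with values in $\mathcal Y^2$, so they have a limit at the endpoint. Also $\Psi-\Psi_*(z_0)$ stays bounded in $H^{12}$, and $\rho$ stays bounded below. By Section 3.2, both the solution and the decomposition extend. They are therefore global, and assertions 1 and 2 follow.

We have $\|\gamma-\gamma_0\|_2\lesssim\delta t$ and $\|\nabla(\gamma-\gamma_0)\|_2\lesssim\delta$. Splitting the Fourier integral at $|\zeta|=(2+t)^{-1}$ and applying Cauchy–Schwarz proves assertion 4.

We turn to assertion 3. The functions $\|W\|_{W^{6,\infty}}$ and $\mathfrak v$ are Lipschitz and square integrable in time, so they tend to zero. By Lemma 2.2 and (4.1), $q(t)-e^{(t-t_0)\mathsf B}q(t_0)$ is small in $L^2$, uniformly for $t\ge t_0$, when $t_0$ is large. For fixed $t_0$, the homogeneous term tends to zero by dominated convergence. Thus $q\to0$, and hence $(\tilde c,\nabla\gamma)\to0$.

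In Duhamel's formula for $e^{-it\omega}\alpha(t)$, the localized terms converge in $L^2$ by Lemma A.2(a). The nonlinear term has finite $2$-variation on $[0,\infty)$ by Proposition 6.1, so it converges too. The field $v+(u_c-u_*)(z)\nabla z$ is irrotational. So the solenoidal part of $v$ is $O(\|\tilde c\|_2)$ in $L^2$ and tends to zero. On irrotational fields $\Pi\mathcal L=i\omega\Pi$, and therefore $e^{-t\mathcal L}W(t)$ converges in $L^2$ to an irrotational $W_+$. The $H^{12}$ bound, interpolation, and $\|\Psi_s-\Psi_*(z)\|_{H^{12}}\to0$ finish the proof. ∎

**Proof of Theorem 1.2.** Choose a real Schwartz function $\chi(x)$ with $\int\chi u_*=\ell_*$, whose Fourier transform is compactly supported away from zero. Take $W_0=(\chi(x)k_0(y),0)$, where
$$
\hat k_0(\zeta)=\frac\delta{\sqrt{\log T}}\,\frac{\sin(b_1T\eta)}\eta\,1_{T^{-1}\le\eta\le T^{-2/3}}.
$$
Then $\|\langle x\rangle^5W_0\|_{H^{12}}\lesssim\delta$, and $q(0)=(0,\hat k_0)$. The constant in the first bound is removed at the end by rescaling $\delta$.

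The frequencies of $W_0$ lie in a fixed annulus. So (A.2) with $s=0$ gives $\|\langle z\rangle^{-5}e^{t\mathcal L}W_0\|_{H^3}\lesssim\delta\langle t\rangle^{-2}$. Together with (3.3), this shows that
$$
\mathfrak f(t)\lesssim\delta\langle t\rangle^{-2}+\mathfrak f_1(t),\qquad \|\mathfrak f_1\|_{L^2}\lesssim\delta^2.
$$

We compute $\gamma(T,0)$ by Fourier inversion. The region $\eta\le1/T$ contributes $O(T^{-1}\|\gamma(T)\|_2)=O(\delta)$. Elsewhere we use $\hat\gamma=q_1/(b_1\eta)$ and Duhamel's formula for (4.1).

By Lemma 2.2, $g_2$ contributes $O(\delta^2\sqrt{\log T})$. The contribution of $g_1$ is at most a constant times
$$
\int_0^T\langle T-s\rangle^{-1/2}\mathfrak f(s)\,ds\lesssim\delta+\delta^2\sqrt{\log T}.
$$
By (2.3), the upper right entry of $e^{T\mathsf B}$ is $\sin(b_1T\eta)+O(T\eta^2)$. Up to $O(\delta)$, the homogeneous part is therefore a positive multiple of
$$
\frac\delta{\sqrt{\log T}}\int_{T^{-1}}^{T^{-2/3}}\sin^2(b_1T\eta)\,\frac{d\eta}\eta\simeq\delta\sqrt{\log T}.
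$$
This proves the lower bound for small $\delta$ and large $T$.

Finally, $\gamma(T,\cdot)\in\mathcal Y$ tends to zero as $|y|\to\infty$, and $\rho(T)=\rho_*(z)+O(\delta)$ uniformly. Fix $\delta$ and let $T$ grow. The crest at $y=0$ and the crest at large $|y|$ are then arbitrarily far apart. Any flat translate is far from at least one of them, which gives the last assertion. ∎

**Remark 7.1.** No estimate $\|W(t)\|_\infty\le\delta\,\vartheta(t)$ with $\vartheta(t)\to0$ holds for all the data of Theorem 1.1. To see this, take $W_0=\delta e^{-T\mathcal L}W_1(\cdot-x_1e_1)$, with $W_1$ a fixed irrotational bump. By (3.3), $|W^f(T)|\gtrsim\delta$ at some point near $x_1e_1$. By (3.4), $|W-W^f|\lesssim\delta e^{-az}$. Taking $x_1$ large gives $\|W(T)\|_\infty\gtrsim\delta$, for any prescribed $T$.

## Appendix A. Estimates for the free flow

With $\iota=(1+r^2)^{-1}$, direct computation gives
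$$
\omega'(r)=\frac{K+\iota^2}\sigma,\qquad \omega''(r)=-\frac{r\iota^2(3\iota^2+4K\iota-K)}{\sigma^3}.
$$
Thus $K/V\le\omega'\le\sigma\le V$. The function $\omega''$ has exactly one positive zero, which is simple, and
$$
r^2|\omega''|+r^3|\omega'''|\gtrsim r^3\langle r\rangle^{-4}.
$$
The phase bound and the $t^{-4/3}$ decay below are variants of estimates in [GP].

**Lemma A.1.** *Let $\xi_1+\xi_2+\xi_3=0$, with smallest modulus $\simeq\mu$ and largest modulus $\simeq\lambda$. For all choices of signs,*
$$
|\pm\omega(\xi_1)\pm\omega(\xi_2)\pm\omega(\xi_3)|\gtrsim\mu\lambda_-^2\langle\mu\rangle^{-2}.
$$

*Proof.* Let $r_1\le r_2\le r_3\le r_1+r_2$ be the moduli. Since $\omega$ increases and $\sigma$ decreases, the left side is at least
$$
\omega(r_1)+\omega(r_2)-\omega(r_1+r_2)\ge r_1\big(\sigma(r_1)-\sigma(r_1+r_2)\big)\gtrsim\frac{r_1r_2^2}{\langle r_1\rangle^2\langle r_2\rangle^2}.
$$
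∎

**Lemma A.2.** *Assume that $\mathcal N_{\rm mod}$ is small.*

**(a)** *If $\partial_tW=\mathcal LW+G$, then*
$$
\|W\|_{L^\infty L^2}+\|\varsigma W\|_{L^2L^2}\lesssim\|W(0)\|_2+\|\varsigma^{-1}G\|_{L^2L^2}.
$$
*Moreover $\|\varsigma e^{it\omega}f\|_{L^2L^2}\lesssim\|f\|_2$. For every interval $\mathcal J\subset[0,T]$, we have $\|\int_{\mathcal J}e^{-is\omega}G\,ds\|_2\lesssim\|\varsigma^{-1}G\|_{L^2(\mathcal J;L^2)}$.*

**(b)** $\|e^{it\omega}f_\lambda\|_{L^2(\mathbb R;L^{12})}\lesssim\lambda^{7/12}\langle\lambda\rangle^{1/3}\|f_\lambda\|_2$.

**(c)** *If $f,h$ have frequencies $\lesssim\lambda$, and $\mu\lesssim\lambda$, then*
$$
\|f\|_{L^4L^4}\lesssim\lambda^{1/2}\|f\|_{V^2},\qquad \|P_{\le\mu}(fh)\|_{L^2L^2}\lesssim(\mu\lambda)^{1/2}\|f\|_{V^2}\|h\|_{V^2}.
$$
*Either factor on the left may be conjugated.*

**(d)** *If $q$ is adapted to $\lambda$, then*
$$
\|\langle\lambda_-z\rangle^5q(D)G\|_2\lesssim\lambda_-^{1/2}\langle\lambda\rangle^{-11}\|\langle z\rangle^6G\|_{H^{11}}. \tag{A.1}
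$$
*The function $f=\int_0^te^{i(t-s)\omega}q(D)G\,ds$ satisfies*
$$
\langle\lambda\rangle^{11}\|f\|_{V^2}+\max(\lambda^{-7/12},\lambda^7)\|f\|_{L^2L^{12}}\lesssim\|\langle z\rangle^6G\|_{L^2H^{11}}.
$$

*Proof.* **(a)** The unknown $Y=(\sigma(D)n,v)$ has the skew-adjoint generator $\mathcal KY=-\sigma(D)(\operatorname{div}Y',\nabla Y_0)$. This is a first order differential operator plus a convolution whose kernel is integrable with all its moments.

Take $w(z)=1+\int_{-\infty}^{z/R}\langle s\rangle^{-3/2}ds$ and $m=(w')^{1/2}$. Taylor's formula gives
$$
w(\mathrm x)-w(\mathrm x')=m(\mathrm x)m(\mathrm x')\Big(x-x'+O\big((\mathcal N_{\rm mod}+R^{-1})|\mathrm x-\mathrm x'|\langle\mathrm x-\mathrm x'\rangle^3\big)\Big).
$$
Hence $[w,\mathcal K]=m\big([x,\mathcal K]+O(\mathcal N_{\rm mod}+R^{-1})\big)m$, with the error measured in operator norm on $L^2$.

The Jacobian of $\xi\mapsto\sigma\xi$ is symmetric with eigenvalues $\omega',\sigma,\sigma$. So $[x,\mathcal K]$ has norm at most $V$. Since $\partial_tw=-(c_0+\gamma_t)m^2$, for $R$ large we get
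$$
\frac d{dt}\int w|Y|^2+\frac{c_0-V}2\|mY\|_2^2\lesssim\|\varsigma Y\|_2\|\varsigma^{-1}G\|_2.
$$
As $m\simeq_R\varsigma$, this proves the first estimate. The second follows by applying it to the complex solution $e^{it\omega}(f,i\sigma\nabla|D|^{-1}f)$. The third is the dual of the second.

**(b)** Let $k_\lambda(t,\mathrm x)$ be the kernel of $e^{it\omega}$ with a smooth radial cutoff to frequency $\lambda$. Fix $V<V_1<c_0$. If $|\mathrm x|\ge V_1|t|$ or $|\mathrm x|\le K|t|/(2V)$, integration by parts gives
$$
|k_\lambda|\lesssim\lambda^3\langle\lambda(|t|+|\mathrm x|)\rangle^{-5}.
$$
Otherwise use polar coordinates, where the angular integral is $4\pi\sin(r|\mathrm x|)/(r|\mathrm x|)$, and apply van der Corput's lemma in $r$. With $\tau=\lambda^3\langle\lambda\rangle^{-4}$, we obtain in all cases
$$
\|k_\lambda(t)\|_\infty\lesssim\lambda^2|t|^{-1}\langle\tau t\rangle^{-1/3}.
$$
Therefore $\int\|k_\lambda(t)\|_\infty^{5/6}dt\lesssim\lambda^{5/3}\tau^{-1/6}$. Interpolation with $L^2$, Young's inequality and the $TT^*$ argument give (b).

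**(c)** We use a localization in the spirit of [KT]. Let $f_j$ be the part of $f$ in the shell $j\mu\le|\xi|<(j+1)\mu$. The time frequencies of $e^{it\omega}f_j$ lie in an interval of length $O(\mu)$.

Apply Bernstein and Plancherel in $t$, then Minkowski's inequality, then the Stein–Tomas estimate [St] on the sphere of radius $r$,
$$
\|\widehat{g\,dS_r}\|_{L^4(\mathbb R^3)}\lesssim r^{1/4}\|g\|_{L^2(dS_r)}.
$$
This gives $\|e^{it\omega}f_j\|_{L^4L^4}\lesssim(\mu\lambda)^{1/4}\|f_j\|_2$. Hence
$$
\Big\|\Big(\sum_j\|e^{it\omega}f_j\|_{L^4_{\mathrm x}}^2\Big)^{1/2}\Big\|_{L^4_t}\lesssim(\mu\lambda)^{1/4}\|f\|_2.
$$
This is an $L^4_t$ estimate, so it extends to $U^4$ and therefore to $V^2$. In $P_{\le\mu}(fh)$, only shells whose indices differ by $O(1)$ interact. Hölder and Cauchy–Schwarz give the bilinear bound. Taking $\mu=\lambda$ gives the $L^4$ bound.

**(d)** For $\lambda\ge1$, (A.1) follows from Young's inequality after placing eleven derivatives on $G$. For $\lambda\le1$, put $H=\lambda^3\langle\lambda\mathrm x\rangle^{-10}$ and $G_1=\langle z\rangle^6|G|$. Then
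$$
\langle\lambda z\rangle^5|q(D)G|\lesssim H*(\langle z\rangle^{-1}G_1)\le(H*\langle z\rangle^{-2})^{1/2}(H*G_1^2)^{1/2}.
$$
Integrating first in $x$ shows that $H*\langle z\rangle^{-2}\lesssim\lambda$. This proves (A.1).

The $V^2$ bound follows from the last estimate in (a), applied to the derivatives of $G$ on each interval of a partition.

Now let $0\le s\le t\le T$. If $|\mathrm x-\mathrm x'|\le V_1(t-s)$, then $c_0>V_1$ implies $z(s,\mathrm x')-z(t,\mathrm x)\gtrsim t-s+|\mathrm x-\mathrm x'|$. Combining this with the first kernel bound in (b), we get in all cases
$$
|k_\lambda(t-s,\mathrm x-\mathrm x')|\lesssim\lambda^3\,\frac{\big\langle\lambda_-\,(z(s,\mathrm x')-z(t,\mathrm x))_+\big\rangle^5}{\big\langle\lambda_-(t-s+|\mathrm x-\mathrm x'|)\big\rangle^5}. \tag{A.2}
$$

Let $f^{\rm adv}=\int_t^Te^{i(t-s)\omega}q(D)G\,ds$, and write
$$
f=1_{z<0}(f+f^{\rm adv})+1_{z\ge0}f-1_{z<0}f^{\rm adv}.
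$$
The sum $f+f^{\rm adv}$ is a free wave, which (a) and (b) bound in $L^2L^{12}$ as required. By (A.2), each of the other two terms is bounded pointwise by the space-time convolution of $\lambda^3\langle\lambda_-(|t|+|\mathrm x|)\rangle^{-5}$ with $\langle\lambda_-z\rangle^5|q(D)G|$. Young's inequality and (A.1) bound their $L^2L^{12}$ norms by
$$
\lambda^3\lambda_-^{-11/4}\cdot\lambda_-^{1/2}\langle\lambda\rangle^{-11}\,\|\langle z\rangle^6G\|_{L^2H^{11}}\lesssim\min(\lambda^{3/4},\lambda^{-8})\,\|\langle z\rangle^6G\|_{L^2H^{11}}.
$$
∎
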